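\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\def\qed{\hfill $\bullet$\medskip}
\def\proof{\noindent {\em Proof:}\ }
\def\ra{\rightarrow}
\def\<{\langle}
\def\>{\rangle}
\def\N{\mathcal{N}}
\def\LL{\mathcal{L}}
\def\Z{\mathbb{Z}}

\begin{document}

\title{From Shift Dynamics to Asphericity\\ for Cyclically Presented Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bogley proved that the shift acts freely on the nonidentity elements of the group $G_n(w)$ whenever the cyclic presentation $\mathcal{P}_n(w)$ is orientable and combinatorially aspherical. The converse is known for positive words of length three and, with two unresolved cases, of length four. We prove the converse for every positive word $w$, of any length, and all sufficiently divisible $n$. For an arbitrary word $w$, we show that $\mathcal{P}_n(w)$ is combinatorially aspherical for all large $n$ unless a nonzero power of the shift commensurates an infinite cyclic subgroup of $G_\infty(w)$. \textbf{MSC} (2020) 20F05, 20E36, 20F65. \textbf{Keywords:} cyclically presented group, shift, asphericity, one-relator group, hyperbolically embedded subgroup.
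\end{abstract}

\section{Cyclically Presented Groups}

The Fibonacci groups, the Higman groups, and the fundamental groups of many cyclic branched covers have presentations that are invariant under a cyclic permutation of the generators. W.~A.~Bogley \cite{Bog} showed that asphericity of such a presentation constrains the dynamics of the resulting automorphism. This paper proceeds in the opposite direction, from dynamics to asphericity, with no restriction on the length of the relator.

Let $F$ be the free group on $\{x_i : i \in \Z\}$, with \textbf{shift} $\theta(x_i) = x_{i+1}$. Throughout, $w$ is a nonempty cyclically reduced word in $x_0,\ldots,x_k$ in which both $x_0$ and $x_k$ occur. Put
$$
G = G_\infty(w) = F/\<\<\theta^i(w) : i \in \Z\>\>.
$$
Reducing subscripts modulo $n$ gives the \textbf{cyclic presentation} $\mathcal{P}_n(w)$, with $n$ generators and $n$ relators, of a quotient $G_n(w)$ of $G$. The cyclic group $C_n$ acts on $G_n(w)$ via the shift, and we call this action \textbf{free} if it is free on the nonidentity elements. The presentation is \textbf{orientable} if no shift of $w$ is a cyclic permutation of $w^{-1}$. This is automatic for $n > 2k$, since then no proper shift preserves the set of subscripts of $w$. We will use the following result.

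\medskip
\noindent \textbf{Theorem (\cite[Theorem A]{Bog})}\ \ \textit{The action of $C_n$ on $G_n(w)$ is free whenever $\mathcal{P}_n(w)$ is orientable and combinatorially aspherical.}
\medskip

The converse fails for the Fibonacci group $G_5(x_0x_1x_2^{-1})$. Bogley proved it for positive words of length three \cite[Theorem B]{Bog}, using the classification in \cite{EW}. Bogley and F.~W.~Parker \cite{BP} proved it for positive words of length four apart from two unresolved cases, and remarked that the known counterexamples seem atypical. (See \cite{BW} for the dynamics in another family.) These proofs go case by case through the presentations of the given length.

Here we fix $w$ and let $n$ vary. Call the shift on $G$ \textbf{strongly free} if there is no relation
\begin{equation}\label{BS}
\theta^d(g^\mu) = g^\nu
\end{equation}
in which $g \in G$ has infinite order, $d \geq 1$, and $\mu,\nu \neq 0$.

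\medskip
\noindent \textbf{Theorem A}\ \ \textit{If the shift on $G_\infty(w)$ is strongly free, then for all sufficiently large $n$ the presentation $\mathcal{P}_n(w)$ is combinatorially aspherical and the action of $C_n$ on $G_n(w)$ is free.}
\medskip

\noindent This leads to the converse of Bogley's theorem for a class that contains all positive words.

\medskip
\noindent \textbf{Theorem B}\ \ \textit{Suppose that $x_0$ or $x_k$ has nonzero exponent sum in $w$. There is a positive integer $n_0$ such that the following are equivalent for every positive multiple $n$ of $n_0$.}
\begin{enumerate}
\item[(a)] \textit{The action of $C_n$ on $G_n(w)$ is free.}
\item[(b)] \textit{$\mathcal{P}_n(w)$ is combinatorially aspherical.}
\item[(c)] \textit{The shift on $G_\infty(w)$ is strongly free.}
\end{enumerate}

Unlike the results for lengths three and four, Theorem B does not address every $n$. In the stated generality it cannot even be extended to all large $n$. Indeed, $G_n(x_0^2x_1^{-1})$ is cyclic of order $2^n-1$ and the shift is the squaring map. For every odd prime $n$ the action is free, but the presentation is not combinatorially aspherical.

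The proofs take place in the one-relator group $E = G \rtimes_\theta \<a\>$. It has the presentation $(a,x:W)$, where $W$ is obtained from $w$ by setting $x_i = a^ixa^{-i}$. Most of the work goes into the following result.

\medskip
\noindent \textbf{Theorem \ref{embedded}}\ \ \textit{If the shift on $G$ is strongly free, then $\<a\>$ is hyperbolically embedded in $E$.}
\medskip

\noindent Theorem A then follows by Dehn filling. The same ideas characterize strong freeness for all words. Say that the groups $G_n(w)$ \textbf{separate} $G$ if each nonidentity element of $G$ survives in one of them.

\medskip
\noindent \textbf{Theorem C}\ \ \textit{For any $w$, the following are equivalent.}
\begin{enumerate}
\item[(a)] \textit{The shift on $G$ is strongly free.}
\item[(b)] \textit{$\<a\>$ is hyperbolically embedded in $E$.}
\item[(c)] \textit{The $G_n(w)$ separate $G$, and $\mathcal{P}_n(w)$ is combinatorially aspherical for all large $n$.}
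\item[(d)] \textit{The $G_n(w)$ separate $G$, and the action of $C_n$ on $G_n(w)$ is free for all large $n$.}
\end{enumerate}

\noindent We leave open whether Theorem B holds when both exponent sums vanish.

Quotients of a hyperbolic group $E$ by large powers of $a$ were used to study $G_n(w)$ in \cite{But,MW}. Intersections of Magnus subgroups were applied to cyclic presentations by M.~Edjvet and J.~Howie \cite{EH}. When $E$ has no Baumslag--Solitar subgroup at all, Theorem \ref{embedded} also follows from the recently announced proof of Gersten's conjecture \cite{OAI}. We do not use that result, and our hypothesis allows Baumslag--Solitar subgroups. Like \cite{LinH,OAI}, we exploit a bound on the ranks of segment stabilizers in a Bass--Serre tree. When $G$ is free of finite rank, Theorem \ref{embedded} follows from work of M.~Kudlinska and H.~Petyt \cite{KP}. Our proof reduces the general case to theirs.

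\section{Asphericity}

\paragraph{Combinatorial Asphericity:} A presentation is \textbf{combinatorially aspherical} if the second homotopy module of its cellular model is generated by identity sequences of length two \cite[Proposition 1.4]{CCH}. If a relator is an $e$-th power with $e$ maximal, then its two-cells in the Cayley complex occur in sets of $e$ with a common boundary. Identifying the cells in each set gives the \textbf{reduced} Cayley complex. The difference of two such cells corresponds to an identity sequence of length two. Hence a presentation whose reduced Cayley complex is contractible is combinatorially aspherical.

\paragraph{Dehn Filling:} We need only the following facts about hyperbolically embedded subgroups. Parts (a) and (b) are cases of \cite[Theorems 4.42 and 7.19]{DGO}, and (c) is a case of B.~Sun's Cohen--Lyndon theorem \cite{Sun}.

\begin{Theorem}\label{facts}
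Let $a$ be an element of infinite order in a group $\Gamma$.
\begin{enumerate}
\item[(a)] Suppose that $\Gamma$ acts on a hyperbolic space and $a$ translates a geodesic line $L$. If the lines $\gamma L$, $\gamma \notin \<a\>$, have projections to $L$ of uniformly bounded diameter, then $\<a\>$ is hyperbolically embedded in $\Gamma$.
\item[(b)] If $\<a\>$ is hyperbolically embedded and $\gamma \neq 1$, then $\gamma \notin \<\<a^n\>\>$ for all large $n$.
\item[(c)] If $\<a\>$ is hyperbolically embedded and $n$ is large, then $N = \<\<a^n\>\>$ is free on the elements $ta^nt^{-1}$, where $t$ runs over some left transversal of $\<a\>N$ in $\Gamma$.
\end{enumerate}
\end{Theorem}

\begin{Proposition}\label{filling}
If $\<a\>$ is hyperbolically embedded in $E$, then the $G_n(w)$ separate $G$ and $\mathcal{P}_n(w)$ is combinatorially aspherical for all large $n$.
\end{Proposition}

\proof With $N = \<\<a^n\>\>$ we have $E/N = G_n(w) \rtimes C_n$, so separation follows from Theorem \ref{facts}(b).

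The reduced Cayley complex $M$ of $(a,x:W)$ is contractible by Lyndon's Identity Theorem \cite{Lyn}. For large $n$ the group $N$ is free, so it acts freely on $M$ and $M/N$ is a $K(N,1)$. The $a$-edges of $M/N$ form disjoint $n$-cycles, one for each coset of $\<a\>N$. By Theorem \ref{facts}(c), these cycles represent the conjugacy classes of a basis of $N$. Filling them with discs therefore gives a contractible complex.

Now collapse each of these discs to a point. The vertices become the elements $g \in G_n(w)$. The $x$-edge that started at $ga^i$ runs from $g$ to $gx_i$, and the two-cell based at $ga^i$ reads $\theta^i(w)$ from $g$. The result is the reduced Cayley complex of $\mathcal{P}_n(w)$. \qed

\paragraph{Coordinates:} Let $\Gamma$ be finitely generated and let $a \in \Gamma$. A \textbf{coordinate} for $(\Gamma,a)$ is a function $h:\Gamma \ra \Z$ with the following properties for some constant $\kappa$.
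\begin{enumerate}
\item[(H1)] $h(a\gamma) = h(\gamma)+1$ for all $\gamma$.
\item[(H2)] For each $s \in \Gamma$, the function $\gamma \mapsto h(\gamma s)-h(\gamma)$ is bounded.
\item[(H3)] If $\gamma \notin \<a\>$, then $|h(\gamma a^i)-h(\gamma)| \leq \kappa$ for all $i$.
\item[(H4)] If $\gamma \notin \<a\>$ and $q \in \Gamma$, then $|h(q)-h(\gamma)| \leq \kappa$ or $|h(\gamma^{-1}q)-h(\gamma^{-1})| \leq \kappa$.
\end{enumerate}

\begin{Lemma}\label{coordinate}
If $(\Gamma,a)$ has a coordinate, then $\<a\>$ is hyperbolically embedded in $\Gamma$.
\end{Lemma}

\proof Regard each coset $Y = \gamma\<a\>$ as the integer points of a line, and put $\pi_Y(q) = \gamma a^{h(\gamma^{-1}q)}$. By (H1) this does not depend on the representative $\gamma$. Write $d_Y(X,Z)$ for the diameter of $\pi_Y(X \cup Z)$. The axioms of Bestvina, Bromberg, and Fujiwara \cite{BBF} ask for a constant $\xi$ such that, for distinct $X,Y,Z$:
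\begin{itemize}
\item $\pi_Y(X)$ has diameter at most $\xi$;
\item $d_Y(X,Z) \leq \xi$ or $d_X(Y,Z) \leq \xi$;
\item given $X$ and $Z$, only finitely many $Y$ have $d_Y(X,Z) > \xi$.
\end{itemize}
Enlarge $\kappa$ so that it is a bound in (H2) for a finite generating set, and take $\xi = 8\kappa$. The first two axioms follow from (H3) and (H4).

For the third, join $q \in X$ to $q' \in Z$ by a path in the Cayley graph. If $d_Y(X,Z) > \xi$, then the path has a vertex $z$ such that the projections of $q,z,q'$ to $Y$ are pairwise more than $2\kappa$ apart. One vertex $z$ cannot serve two cosets $Y$, since each alternative in (H4) for those two cosets could hold for at most one of the three points. This proves finiteness.

By \cite[Theorems A and B]{BBF}, the lines embed isometrically and equivariantly in a quasi-tree, with uniformly bounded projections to one another. Apply Theorem \ref{facts}(a). \qed

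\begin{Lemma}\label{fbc}
Let $\Gamma = P \rtimes \<a\>$, where $P$ is free of finite rank. Suppose that no nonzero power of $a$ centralizes a nonidentity element of $P$. Then $(\Gamma,a)$ has a coordinate $h$ with the following additional property.
\begin{enumerate}
\item[{\rm (H5)}] If no nonzero power of $c \in \Gamma$ is conjugate to a nonzero power of $a$, then the diameter of $h(\gamma\<c\>)$ is bounded independently of $\gamma$.
\end{enumerate}
\end{Lemma}

\proof We may assume $P \neq 1$. By \cite[Theorems 1.1 and 1.3]{KP}, $\Gamma$ acts acylindrically on a hyperbolic graph in such a way that a finitely generated subgroup has quasi-isometrically embedded orbits whenever it meets every product subgroup trivially. (A product subgroup is a direct product of two nontrivial groups.) If a nonzero power of $a$ lay in a product subgroup, it would lie in a copy of $\Z^2$, which would meet $P$ nontrivially. Thus $a$ is loxodromic.

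Fix a vertex $o$. Choose $h$ subject to (H1) so that $a^{h(\gamma)}o$ is a point of $\<a\>o$ nearest to $\gamma o$. Projection to a quasi-geodesic is coarsely Lipschitz, which gives (H2).

We use two standard consequences of acylindricity; see \cite{DGO,Osin}. Every element $c$ is elliptic or loxodromic. If $c$ is loxodromic and the projection of $\gamma\<c\>o$ to $\<a\>o$ exceeds a bound depending only on $c$, then $\gamma c\gamma^{-1}$ and $a$ have a common nonzero power. These facts give (H5). They also give (H3), because the hypothesis makes $\<a\>$ malnormal. Finally, (H4) is the usual inequality for two quasi-geodesics with bounded mutual projections in a hyperbolic space. \qed

\section{Trees}

For $k \geq 1$, let $H = (x_0,\ldots,x_k:w)$. By the Freiheitssatz, the subgroups
$$
A = \<x_0,\ldots,x_{k-1}\>,\qquad B = \<x_1,\ldots,x_k\>,\qquad D = \<x_1,\ldots,x_{k-1}\>
$$
are free on the given generators. The group $E$ is the HNN extension of $H$ with $aAa^{-1} = B$. Put $A_j = a^jAa^{-j}$.

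\begin{Lemma}\label{ordinary}
If $k = 0$ or $A \cap B = D$, then $\<a\>$ is hyperbolically embedded in $E$.
\end{Lemma}

\proof If $k=0$, then $\<a\>$ is a free factor. If $A \cap B = D$, then induction gives $A_0 \cap \cdots \cap A_j = \<x_j,\ldots,x_{k-1}\>$, so $A_0 \cap \cdots \cap A_k = 1$. The $A_j$ are the edge stabilizers along the axis $L$ of $a$ in the Bass--Serre tree. An element $g \in G$ fixes $L \cap gL$ pointwise, so this intersection has at most $k$ edges when $g \neq 1$. Apply Theorem \ref{facts}(a). \qed

\paragraph{Exceptional Intersections:} From here until Theorem \ref{embedded}, assume that $k \geq 1$ and $A \cap B \neq D$. The word \textbf{bounded} will mean bounded by a constant that depends only on $w$ and on choices made once and for all.

By a theorem of D.~J.~Collins \cite[Theorem 2]{Col}, $A \cap B$ is generated by $D$ and one more element. By a theorem of Howie \cite[Theorem C]{How} (see also \cite[Section 3]{LinE}), there are elements $s \in A - D$ and $t \in B-D$, a one-relator group $H_0 = (\alpha,\beta:V(\alpha,\beta))$, and nonzero integers $\mu,\nu$ such that one of the following holds.
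\begin{enumerate}
\item[(I)] $w$ is freely conjugate to $V(s,t)$, and $\alpha^\mu = \beta^\nu$ in $H_0$.
\item[(II)] $w$ is freely conjugate to $V(st,c)$ with $1 \neq c \in D$, and $\alpha\beta^\mu\alpha^{-1} = \beta^\nu$ in $H_0$.
\end{enumerate}

\begin{Lemma}\label{trees}
The group $E$ acts on an oriented tree $T$. This tree contains a consistently oriented line $\ell = (v_j)_{j \in \Z}$ that maps isomorphically onto $T/G$ and satisfies $av_j = v_{j+2}$. There are equivariant families of simplicial trees $X_v$, for the vertices $v$ of $T$, and subtrees $X_v^e \subseteq X_v$, for the edges $e$ at $v$, with these properties.
\begin{enumerate}
\item[(a)] The stabilizer $E_e$ acts freely and cocompactly on $X_v^e$.
\item[(b)] There are vertices $o_j$ with $ao_j = o_{j+2}$ such that $o_j \in X_{v_j}^e$ for both edges $e$ of $\ell$ at $v_j$.
\item[(c)] The stabilizer of a finite segment of $\ell$ of positive length is free of rank at most $k$.
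\item[(d)] If distinct edges $e,e'$ both enter $v$ or both leave $v$, then $X_v^e \cap X_v^{e'}$ lies within bounded distance of the axis of a nonidentity element of $E_e$ with bounded translation length.
\end{enumerate}
\end{Lemma}

\proof Choose an epimorphism $\psi:H_0 \ra \Z$. In case (I), both $\psi(\alpha)$ and $\psi(\beta)$ are nonzero.

Suppose that $\psi(\beta) = 0$ in case (II). Then $V$ is conjugate to a cyclically reduced word $V'$ in $\beta_0,\ldots,\beta_j$ involving $\beta_0$ and $\beta_j$, where $\beta_i = \alpha^i\beta\alpha^{-i}$. The group $(\beta_0,\ldots,\beta_j:V')$ embeds in $H_0$. We have $j \neq 0$ since $c$ has infinite order. We have $j < 2$ by the Freiheitssatz, since $\beta_1^\mu = \beta_0^\nu$. Thus $w$ is conjugate to $V'(s^{-1}cs,tct^{-1})$, which is case (I). So we may assume $\psi(\beta) \neq 0$ in case (II).

Let $A' = D \ast \<s\> \leq A$ and $B' = D \ast \<t\> \leq B$. Let $H_1$ be the quotient of $D \ast \<s\> \ast \<t\>$ by the relator $V(s,t)$ or $V(st,c)$. Then
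$$
H = A \ast_{A'} H_1 \ast_{B'} B.
$$
So $E$ splits as a circle of groups with vertex groups $A,H_1$ and edge groups $A',B'$. Let $T$ be the Bass--Serre tree and let $\ell$ be the axis of $a$.

A subgroup $U$ of $A$ or $B$ generated by $D$ and one more element is an echelon subgroup. By \cite[Theorem 3.2]{Ros} it is inert, which means that $\mathrm{rank}(U \cap S) \leq \mathrm{rank}(S)$ for every subgroup $S$ of the ambient free group. Every other vertex group on $\ell$ is an $A_j$. Extending a segment by one or two edges beyond such a vertex intersects its stabilizer with the corresponding conjugate of $A'$, $B'$, or $A \cap B$. This proves (c).

Over the vertex $A$, take the Cayley tree of $A$ with base vertex $1$. As subtrees take the convex hulls of the two edge groups, and their translates. The group $A'$ is a Magnus subgroup for the presentation $(x_0,\ldots,x_{k-1},y:y^{-1}s)$ of $A$. Hence $A' \cap gA'g^{-1}$ is cyclic for $g \in A-A'$ by \cite{Bag}. If the hull of $A'$ meets its $g$-translate, then the intersection is the universal cover of a component of the fiber product of the finite Stallings graph of $A'$ with itself. That component has cyclic fundamental group, so (d) follows. (Sets of bounded diameter satisfy the conclusion of (d) by cocompactness.) The other edge group is treated in the same way.

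Over the vertex $H_1$, we use the Cayley tree $T_D$ of $D$ and a line $L$ on which $H_0$ acts by translations through $\psi$. The base vertex is a vertex $o \in L$.

In case (I), $H_1 = D \ast H_0$. Take copies $gT_D$ and $gL$ indexed by the cosets of $D$ and $H_0$. For each $g \in H_1$, join $g \in gT_D$ to $go$ by an edge. The result is a tree. For $U = A'$ or $B'$, the pieces indexed by $g \in U$ form a subtree on which $U$ acts freely and cocompactly. This subtree meets its translate by an element outside $U$ in a subset of a single line $gL$ with $g \in U$. That line is the axis of $g\alpha g^{-1}$ or $g\beta g^{-1}$, as required.

In case (II), put $H_2 = D \ast_{c = \beta} H_0$, so that $H_1 = H_2 \ast \<s\> = H_2 \ast \<t\>$. Rescale $L$ and identify it $c$-equivariantly with the axis of $c$ in $T_D$. Gluing copies of $T_D$ and $L$ in the pattern of the Bass--Serre tree of $H_2$ gives an $H_2$-tree $T_2$, which is simplicial after subdivision. Take copies $gT_2$ indexed by $H_1/H_2$, and for each $g \in H_1$ join $go$ to $gso$ by an edge. The subtrees are
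$$
A' \cdot (T_D \cup [o,so]) \qquad \mbox{and} \qquad B' \cdot (T_D \cup [s^{-1}o,o]).
$$
The second is connected because $s^{-1}o = t\alpha^{-1}o \in tT_D$. Both actions are free and cocompact. Each subtree meets a copy of $T_2$ in at most one copy of $T_D$, and shares no joining edge with its translate by an element outside the edge group. The intersection with such a translate therefore lies in two copies of $T_D$ indexed by different cosets. Hence it lies in the axis of a conjugate of $c$ in the edge group. \qed

For each edge $e$ with ends $v,v'$, choose quasi-inverse quasi-isometries between the vertex sets of $X_v^e$ and $X_{v'}^e$, equivariantly under $E$. Extend them to $X_v$ and $X_{v'}$ by nearest point projection. All these maps are denoted by $f$ and called \textbf{transport}. On the edge subtrees, transport induces bijections of ends. Up to bounded error it preserves geodesics, medians, and projections to corresponding subtrees.

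\paragraph{Nodes:} A finite segment $I$ of $T$ is \textbf{admissible} if it lies in a translate of $\ell$. Write $S_I$ for its stabilizer. For $v$ interior to $I$, the \textbf{marked points} are the points $go_j$ with $g \in G$, $I \subset g\ell$, and $gv_j = v$. They form one $S_I$-orbit. Let $\tau_v(I) \subseteq X_v$ be their convex hull.

A \textbf{node} of $\tau_v(I)$ is a marked point or a branch point. Equivalently, it is the median of three marked points. The graph $\tau_v(I)/S_I$ is finite, has rank at most $k$, and has no leaf other than the marked point. So there are at most $2k$ orbits of nodes. Enlarging $I$ can only decrease the hull and its set of nodes.

Let $\LL$ be the set of lines in $T$ whose finite segments are all admissible. For $v \in \lambda \in \LL$, write $\lambda(v,r)$ for the segment of radius $r$ about $v$. Let $\N_v(\lambda)$ be the set of points that are nodes of $\tau_v(\lambda(v,r))$ for every $r \geq 1$. The subscript $v_j$ is abbreviated to $j$.

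\begin{Lemma}\label{nodes}
\begin{enumerate}
\item[(a)] If $v,v'$ are adjacent on $\lambda \in \LL$, then $f(\N_v(\lambda))$ lies within bounded distance of $\N_{v'}(\lambda)$.
\item[(b)] If $e$ leaves $v$ and $m \in X_v^e$, then at most $2k$ lines $\lambda \in \LL$ through $e$ have $m \in \N_v(\lambda)$.
\item[(c)] For each $R$ there is an $r$ such that $\N_v(\lambda)$ and $\N_v(\lambda')$ are more than $R$ apart whenever $\lambda \neq \lambda'$ and $\lambda(v,r) = \lambda'(v,r)$.
\item[(d)] For each $r$ there is an $r' \geq r$ such that, for $v \in \ell$, every node of $\tau_v(\ell(v,r'))$ lies in $\N_v(\lambda)$ for some $\lambda \in \LL$ with $\lambda(v,r) = \ell(v,r)$.
\end{enumerate}
\end{Lemma}

\proof Let $m \in \N_v(\lambda)$. Transport takes marked points near marked points, and hence medians near medians. So for every long $I \subset \lambda$ there is a node of $\tau_{v'}(I)$ within bounded distance of $f(m)$. The edge subtrees are locally finite, so one node serves for all $I$. This is (a).

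Let $\mathcal{I}_r(m)$ be the set of admissible segments of radius $r$ about $v$ that contain $e$ and have $m$ as a node. They are all $E_e$-translates of one segment $I$. Suppose that $gI,g'I \in \mathcal{I}_r(m)$ with $g,g' \in E_e$, and that the nodes $g^{-1}m$ and $g'^{-1}m$ lie in one $S_I$-orbit. Then $gI = g'I$, because $E_e$ acts freely. Thus $|\mathcal{I}_r(m)| \leq 2k$. The lines in (b) form the inverse limit of the sets $\mathcal{I}_r(m)$, so (b) holds.

Modulo $E$ there are finitely many pairs $(e,m)$. For each of them, the images of the sets $\mathcal{I}_{r'}(m)$ in $\mathcal{I}_r(m)$ eventually equal the image of the inverse limit. This gives (d).

By (b), modulo $E$ there are finitely many configurations consisting of $e$, two lines through $e$, and nodes of these lines at $v$ that are at most $R$ apart. Choose $r$ to distinguish the two lines in each configuration where they differ. This gives (c). \qed

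Let $P$ be the pointwise stabilizer of $\ell$, so that the stabilizer of $\ell$ is $E' = P \rtimes \<a\>$. Put
$$
\Lambda_j = \bigcap_r \tau_j(\ell(v_j,r)).
$$
Let $\pi_j$ be the projection of $X_j$ to $\Lambda_j$. The \textbf{core} $Z_j \subseteq \Lambda_j$ is the convex hull of $\N_j(\ell)$. It contains $Po_j$.

\begin{Lemma}\label{core}
\begin{enumerate}
\item[(a)] $P$ acts freely and cocompactly on $Z_j$, and so is free of finite rank.
\item[(b)] Vertices of valence less than two in $\Lambda_j$ lie in $Po_j$. The components of $\Lambda_j - Z_j$ are rays, and they fall into finitely many $P$-orbits.
\item[(c)] For large $r$, every edge of $\tau_j(\ell(v_j,r))$ that meets $Z_j$ lies in $\Lambda_j$.
\end{enumerate}
\end{Lemma}

\proof Let $e$ be the edge of $\ell$ leaving $v_j$. If $m,gm \in \N_j(\ell)$ with $g \in E_e$, then $m \in \N_j(g^{-1}\ell)$. By Lemma \ref{nodes}(b), there are at most $2k$ possibilities for $Pg$. So $\N_j(\ell)/P$ is finite. Every branch point of the locally finite tree $\Lambda_j$ lies in $\N_j(\ell)$, and (a) follows.

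A vertex of valence less than two in $\Lambda_j$ has the same valence in $\tau_j(I)$ for all long $I \subset \ell$. It is then marked for all $I$, so it lies in $Po_j$ by freeness. Thus $\Lambda_j-Z_j$ has neither leaves nor branch points. The remaining claims hold because only finitely many $P$-orbits of edges of $X_j^e$ meet $Z_j$. \qed

\section{Retractions}

Assume now that the shift on $G$ is strongly free. Lemma \ref{fbc} provides a coordinate $h'$ for $(E',a)$. Define a left invariant pseudometric on $E'$ by
$$
\delta(\gamma,\gamma') = \sup_{g \in E'} |h'(g\gamma)-h'(g\gamma')|.
$$
By (H2), it is at most a constant multiple of the word metric. We will construct a coarse retraction $\rho$ from the union of the $X_v$ to $(E',\delta)$. The first step, projection to the $\Lambda_j$, follows M.~Mitra's ladder construction \cite{Mit}. The main issue is where to send the rays.

\paragraph{Rays:} As in Lemma \ref{nodes}(a), transport along $\ell$ carries $\Lambda_j$ within bounded distance of $\Lambda_{j \pm 1}$, and similarly for the cores. It therefore matches up the rays at the different \textbf{times} $j$. A \textbf{ray} $Y = (Y_j)$ will mean such a matched family, with initial points included. Write $Y_j(t)$ for the point $z \in Y_j$ at distance $|z| = t$ from $Z_j$.

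The stabilizer of $Y$ in $P$ fixes $Y_j(0)$ and so is trivial. By Lemma \ref{core}(b), the stabilizer in $E'$ is an infinite cyclic group $\<b\>$, where $bv_j = v_{j+d}$ for some bounded $d > 0$. A \textbf{$\kappa$-track} on $Y$ is a sequence of vertices $z_j \in Y_j$, defined on an interval of times, with each $z_{j+1}$ within $\kappa$ of $f(z_j)$.

The next proof adapts the standard argument for fixed infinite words of free group automorphisms; see \cite{GJLL}.

\begin{Lemma}\label{attract}
After possibly reversing the direction of time for $Y$, the following holds. For every $\kappa$, all $\kappa$-tracks on $Y$ satisfy $|z_{j+d}| > |z_j|$ once $|z_j|$ exceeds a constant depending on $\kappa$.
\end{Lemma}

\proof Let $I = [v_{j-1},v_{j+d+1}]$ and let $\Phi = b^{-1}f^d:X_j \ra X_j$. Then
\begin{equation}\label{twist}
\Phi(gz) = b^{-1}gb\,\Phi(z) \qquad (g \in S_I).
\end{equation}
Both $g$ and $b^{-1}gb$ fix the edge $e$ of $\ell$ entering $v_j$, and $\Phi$ takes values in $X_j^e$.

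Suppose that $\Phi$ moves infinitely many vertices of $Y_j$ by at most some fixed distance. Since $S_I$ is cocompact on $\tau_j(I) \supseteq Y_j$ and $X_j^e$ is locally finite, two of them are $z \neq gz$ with $g \in S_I$ and $\Phi(gz) = g\Phi(z)$. By (\ref{twist}) and freeness, $g$ commutes with $b$. So $g$ preserves the axis $\ell$ of $b$, whence $g \in P$ and $|gz| = |z|$. This is a contradiction.

Thus the signed displacement of $Y_j(t)$ along $Y_j$ under $\Phi$ tends to infinity in absolute value. It has bounded jumps, so it tends to $+\infty$ or to $-\infty$. The sign is independent of $j$, because transport preserves the order of distant points of a ray. Finally, $b^{-1}z_{j+d}$ differs from $\Phi(z_j)$ by an amount controlled by $\kappa$. \qed

Whenever a single ray is under discussion, time is oriented as in Lemma \ref{attract}. We now fix constants, in the following order.
\begin{itemize}
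\item $K$ bounds the one-step errors of transport for nodes, rays, initial points of rays, and projections to the $\Lambda_j$ (including projections of marked points and of ends).
\item $K' \geq K$ has this property: if two vertices of $Y_j$ are more than $K'$ apart, then any vertices of $Y_{j \pm 1}$ within $K$ of their images are distinct and in the same order.
\item $t_0$ exceeds the constants of Lemma \ref{attract} for $\kappa = K+K'$. It is so large that a $(K+K')$-track with $|z_0| = t_0$ satisfies $|z_{j+d}| > |z_j|$ for all $j \geq 0$.
\item $R_0$ is such that $Z_j$ lies within $R_0$ of $Po_j$, and $R = 2K'+t_0+2R_0$.
\item $r_1$ is given by Lemma \ref{nodes}(c) for $R$, and $r_2$ by Lemma \ref{nodes}(d) for $r_1$.
\item $r_3$ is given by Lemma \ref{nodes}(d) for $r_2+\max d$, and is large enough for Lemma \ref{core}(c).
\end{itemize}
The defining property of $r_1$ will be called \textbf{separation}. A line $\lambda \in \LL$ is \textbf{active} at time $j$ if $\lambda \neq \ell$ and $\lambda \supset \ell(v_j,r_2)$. Its nodes are then more than $2K'+t_0$ from $Z_j$.

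By Lemma \ref{core}(b), a point where $\tau_j(I)$ leaves $\Lambda_j$ is a node of $\tau_j(I)$. Therefore, for $I \subset \ell$,
\begin{equation}\label{projnode}
\mbox{$\pi_j$ takes nodes of $\tau_j(I)$, and its ends other than ends of $\Lambda_j$, to nodes of $\tau_j(I)$.}
\end{equation}

\paragraph{Markers:} Choose a ray $Y$ in each $E'$-orbit. We define a $(K+K')$-track $(y_j)_{j \geq 0}$ on $Y$, starting at $y_0 = Y_0(t_0)$. Let $y'_{j+1}$ be the projection of $f(y_j)$ to $Y_{j+1}$. If some line active at time $j+1$ has a node on $Y_{j+1}$ within $K'$ of $y'_{j+1}$, let $y_{j+1}$ be such a node. Otherwise let $y_{j+1} = y'_{j+1}$. This rule ensures that
\begin{equation}\label{stick}
\mbox{if $y_j \in \N_j(\lambda)$ and $\lambda$ is active at time $j+1$, then $y_{j+1} \in \N_{j+1}(\lambda)$.}
\end{equation}
To see this, take $m \in \N_{j+1}(\lambda)$ within $K$ of $f(y_j)$. The point $\pi_{j+1}(m)$ is within $2K$ of $m$ and of $Y_{j+1}$. By (\ref{projnode}), the choice of $r_2$, and separation, it lies in $\N_{j+1}(\lambda)$. It is therefore far from the core, so it lies on $Y_{j+1}$, within $K$ of $y'_{j+1}$. By separation, every other candidate for $y_{j+1}$ also belongs to $\lambda$.

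The \textbf{$i$-th marker} is the translate of this track by $b^i$. It is born at time $id$ at distance $t_0$ from the core, and it also satisfies (\ref{stick}). At any time the markers are distinct, with the older ones farther out. For $z \in Y_j$, put
$$
\iota(z) = \max\{i : id \leq j \mbox{ and } |y_{j-id}| \geq |z|\}.
$$
Then $\iota$ is monotone along $Y_j$, changes by at most one along an edge, and satisfies $\iota(bz) = \iota(z)+1$. It changes by a bounded amount under transport (followed by projection to the ray), since transport coarsely preserves both order and markers. Markers and $\iota$ are carried to the other rays by translation.

Define $\rho(z) = b^{\iota(z)}$ for $z \in Y_j-Z_j$, and extend $E'$-equivariantly to all rays. The group $E'$ acts freely, with finitely many orbits, on the vertices of the cores. Define $\rho$ on them equivariantly, with $\rho(o_0) = 1$. Put $\rho = \rho \circ \pi_j$ on $X_j$. For $v \notin \ell$, define $\rho$ on $X_v$ by first transporting along the geodesic from $v$ to $\ell$.

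The map $\rho$ is $E'$-equivariant. If $|z|$ is bounded then so is $\iota(z)-j/d$, so the definitions on cores and rays match coarsely. Hence $\rho$ changes by a bounded word distance along an edge of $X_j$ and under one step of transport along $\ell$.

Call $Y$ \textbf{essential} if a nonzero power of $b$ is conjugate in $E'$ to a power of $a$. In that case $\delta(1,b^i) \ra \infty$ as $|i| \ra \infty$, by (H1). If $Y$ is inessential, then $\rho(\bigcup_j Y_j)$ has bounded $\delta$-diameter by (H5). In either case monotonicity of $\iota$ gives:
\begin{equation}\label{between}
\parbox{0.8\textwidth}{if two points of $Y_j$ have $\rho$-images a bounded $\delta$-distance apart, then the image of the segment between them has bounded $\delta$-diameter.}
\end{equation}

\begin{Lemma}\label{thin}
If $e'$ is an edge at $v_j$ that is not on $\ell$, then $\rho(X_j^{e'})$ has bounded $\delta$-diameter.
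\end{Lemma}

\proof Let $e$ be the edge of $\ell$ at $v_j$ with the same direction as $e'$, so that $\Lambda_j \subseteq X_j^e$. The set $\pi_j(X_j^{e'})$ is a point or equals $\Lambda_j \cap X_j^{e'}$. By Lemma \ref{trees}(d), it suffices to bound $\rho(L \cap \Lambda_j)$, where $L$ is the axis of some $u \in E_e$ of bounded translation length. Now $L \cap \Lambda_j$ consists of at most one interval in $Z_j$ and at most two intervals in rays.

Suppose that a subgroup $S \leq E_e$ preserves a subtree of $X_j^e$ and has $m$ orbits of vertices there. If that subtree contains $z,uz,\ldots,u^mz$, then freeness gives $u^i \in S$ for some $0 < i \leq m$. We use this observation twice.

If $L \cap Z_j$ is long, then a bounded power $u^i$ lies in $P$, and $L \subseteq Z_j$. Take $z \in L$. The set $\rho(L)$ is within bounded distance of $\rho(z)\<c\>$, where $c = \rho(z)^{-1}u^i\rho(z) \in P$ has bounded word length. There are finitely many such $c$, so (H5) gives the bound.

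It remains to bound the variation of $\iota$ on $L \cap Y_j$ for an essential ray $Y$. Suppose this variation is large. Take $I$ and $\Phi$ as in Lemma \ref{attract}. After passing to a bounded power, we have $u \in S_I$. By (\ref{twist}), $u' = b^{-1}ub$ has bounded translation length and its axis $L'$ is within bounded distance of $\Phi(L)$. Since $\Phi$ changes $\iota$ by a bounded amount, $L \cap L'$ is long. Once it is longer than the sum of the translation lengths, a commutator of $u^{\pm 1}$ and $u'^{\pm 1}$ fixes a point of $L$. Then $u$ and $u'$ commute in a free group, so $b$ commensurates $\<u\>$. As $Y$ is essential, a nonzero power of $a$ commensurates a conjugate of $\<u\>$. This contradicts strong freeness. \qed

\paragraph{Overlapping Lines:} Let $g \in G-P$, $\ell' = g\ell$, and $J = \ell \cap \ell'$. Then $g$ fixes $J$ pointwise. For $v_j \in J$, put $\Lambda'_j = g\Lambda_j$ and $Z'_j = gZ_j$. A time $j$ is \textbf{deep} if $\ell(v_j,r_3) \subseteq J$.

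A \textbf{terminal} of $\ell'$ is a family $(\xi_j)_{v_j \in J}$ of one of two kinds. Either $\xi_j = gco_j$ for a fixed $c \in P$, or the $\xi_j$ are ends of $\Lambda'_j$ that correspond under transport and are not ends of $\Lambda_j$. The next lemma shows that the errors of transport do not accumulate along a terminal.

\begin{Lemma}\label{drift}
Let $\xi$ be a terminal. As $j$ runs over the deep times, the points $z_j = \pi_j(\xi_j)$ form a $K$-track on a single ray and lie in $\N_j(\lambda)$ for a single active line $\lambda$. Moreover, $\iota(z_j)$ varies by at most one.
\end{Lemma}

\proof By (\ref{projnode}) and the choice of $r_3$, we have $z_j \in \N_j(\lambda_j)$ for a line $\lambda_j \supset \ell(v_j,r_2+\max d)$. If $\lambda_j = \ell$, then Lemma \ref{core}(c) forces $z_j = \xi_j \in \N_j(\ell')$, contrary to separation. So $\lambda_j$ is active. The point $z_{j+1}$ is within $2K$ of $\N_{j+1}(\lambda_j)$, so $\lambda_{j+1} = \lambda_j$ by separation. Call this line $\lambda$. The $z_j$ are more than $2K$ from the cores, so they stay on one ray. Note that $\lambda$ remains active for $d$ steps beyond any deep time.

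Every marker born at a deep time starts more than $K'$ closer to the core than the track $z$. We claim that a marker $y$ can change sides with $z$ between times $j$ and $j+1$ only if $y_{j+1} \in \N_{j+1}(\lambda)$. If $y_j \in \N_j(\lambda)$, this is (\ref{stick}). Otherwise the rule defining $y_j$, together with separation, shows that $y_j$ and $z_j$ are more than $K'$ apart. Then $y'_{j+1}$ and $z_{j+1}$ are in the same order as before. A change of sides thus puts $z_{j+1}$ between $y'_{j+1}$ and the node $y_{j+1}$, and separation proves the claim.

If $\iota(z_j)$ varies by two or more, then two consecutive markers, say the $i$-th and the $(i+1)$-st, each change sides. By (\ref{stick}), there is a deep time $j$ such that both are nodes of $\lambda$ from time $j$ to time $j+d$. But the $(i+1)$-st marker at time $j+d$ is the $b$-translate of the $i$-th at time $j$, so it also lies in $\N_{j+d}(b\lambda)$. Separation gives $b\lambda = \lambda$. Hence $\lambda$ is the axis $\ell$ of $b$, a contradiction. \qed

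\section{Proof of Theorem A}

Keep the hypotheses and notation of the last section. For a vertex $q$ of any $X_v$, put
$$
\Delta(q) = \delta(\rho(q),\rho(go_0)) \qquad \mbox{and} \qquad \Delta'(q) = \delta(\rho(g^{-1}q),\rho(g^{-1}o_0)).
$$
All bounds below are independent of $g$. Statements about $\Delta$ also hold for $\Delta'$, with $\ell$ and $\ell'$ exchanged.

\begin{Lemma}\label{near}
The function $\Delta$ is bounded on the points $go_j$, $j \in \Z$. If $J = \emptyset$, it is bounded over the component of $T-\ell$ that contains $\ell'$. If $J \neq \emptyset$, it is bounded
\begin{enumerate}
\item[(a)] over every vertex of $T$ whose nearest vertex on $\ell'$ is outside $J$;
\item[(b)] on $\Lambda'_j$, when $v_j \in J$ is a bounded distance from an endpoint of $J$;
\item[(c)] on the points $\pi_j(\xi_j)$ for all terminals $\xi$, and on $Z'_j$, for every $v_j \in J$.
\end{enumerate}
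\end{Lemma}

\proof The case $J = \emptyset$ is immediate from Lemma \ref{thin}. Otherwise $J$ has an endpoint $v_i$, where $\ell'$ leaves $\ell$ by an edge $e'$. We have $\Lambda'_i \subseteq X_i^{e'}$. So the points in (a) and (b) associated with this endpoint have images a bounded distance from $\rho(go_i)$, by Lemma \ref{thin}. All but boundedly many times in $J$ are deep, so Lemma \ref{drift} gives the same conclusion for the points $\pi_j(\xi_j)$. It follows for $Z'_j$, which lies within $R_0$ of $gPo_j$. If $J$ has two endpoints, the terminal $(go_j)$ links their estimates. Finally, each $go_j$, including $go_0$, is covered by (a) or (c). \qed

\begin{Lemma}\label{behrstock}
The function $\min(\Delta,\Delta')$ is bounded.
\end{Lemma}

\proof Let $q \in X_v$. If $J = \emptyset$, then $v$ lies in the component of $T-\ell$ containing $\ell'$ or in the component of $T-\ell'$ containing $\ell$, and Lemma \ref{near} applies. Suppose $J \neq \emptyset$. By Lemma \ref{near}(a), we may assume that $v$ has the same nearest vertex $v_j$ on $\ell$ and $\ell'$. Transporting $q$ to $X_j$ changes neither $\Delta$ nor $\Delta'$, so assume $q \in X_j$.

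Let $\pi'_j$ be projection to $\Lambda'_j$. In a tree, either $\pi_j(q) \in \pi_j(\Lambda'_j)$ or $\pi'_j(q) \in \pi'_j(\Lambda_j)$. By Lemma \ref{near}(b,c), this finishes the proof if $v_j$ is a bounded distance from an endpoint of $J$, or if $O = \Lambda_j \cap \Lambda'_j$ is empty. So we may assume that $O \neq \emptyset$ and that $j$ is deep, with any prescribed bounded margin.

If $\pi_j(q) \notin O$, prolong the geodesic from $O$ to $\pi_j(q)$ to a leaf or an end $\xi_j$ of $\Lambda_j$. This determines a terminal of $\ell$ with $\pi'_j(q) = \pi'_j(\xi_j)$, so $\Delta'(q)$ is bounded. By symmetry, we may assume that both projections of $q$ lie in $O$. They then coincide, and we may take $q \in O$. By Lemma \ref{near}(c), we may also assume $q \notin Z_j \cup Z'_j$. Thus $q$ is interior to rays $Y_j \subseteq \Lambda_j$ and $Y'_j \subseteq \Lambda'_j$.

\medskip
\noindent\textit{Reduction to a bridge.} At an endpoint of the interval $O \cap Y_j$ other than $Y_j(0)$, the tree $\Lambda'_j$ either leaves $\Lambda_j$ or has valence less than two. Such an endpoint is the projection of a terminal, so $\Delta$ is bounded there. If $O \cap Y_j$ is infinite, then $\Lambda'_i$ contains a subray of $Y_i$ for every $v_i \in J$, so $Y$ is inessential by Lemma \ref{near}(b). In view of (\ref{between}), it follows that $\Delta(q)$ is bounded as soon as $\Delta$ is bounded at one point of $[Y_j(0),q]$.

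We may therefore assume that $[Y_j(0),q]$ lies in $O$ and misses $Z'_j$. Likewise, we may assume that $[Y'_j(0),q]$ lies in $O$ and misses $Z_j$. These segments leave $q$ in opposite directions, for otherwise one would contain the other. So the geodesic $\sigma_j$ from $Z_j$ to $Z'_j$ contains $q$ and is an initial segment of both $Y_j$ and $Y'_j$. Since $\Delta$ is bounded at $Y'_j(0)$, we may assume that $Y$ is essential.

This configuration persists in time. More generally, for any $u \in G-P$,
\begin{equation}\label{persist}
\parbox{0.8\textwidth}{if $Y_i$ meets $uZ_i$ at one time that is deep for $u\ell$, then $\pi_i(uo_i) \in Y_i \cap \N_i(u\ell)$ at all such times.}
\end{equation}
Indeed, at the given time $uZ_i \cap \Lambda_i$ is connected and misses $Z_i$, so it lies in $Y_i$. It contains $\pi_i(uo_i)$, which is thus within $R_0$ of $\N_i(u\ell)$. By separation, the line $\lambda$ of Lemma \ref{drift} is $u\ell$.

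Apply (\ref{persist}) with $u = g$, and again with the two lines exchanged. At every deep time $i$, the geodesic $\sigma_i$ from $Z_i$ to $Z'_i$ is then an initial segment of both $Y_i$ and $Y'_i$.

\medskip
\noindent\textit{Growth of the bridge.} Orient time by $Y$. Now let $d$ be a common multiple of the periods of all rays. Let $b$ and $b'$ be the elements that stabilize $Y$ and $Y'$ and translate $\ell$ and $\ell'$, respectively, forward by $d$.

The points $Y'_i(0)$ form a $K$-track on $Y$ beyond $t_0$. By Lemma \ref{attract}, the lengths satisfy $|\sigma_{i-d}| < |\sigma_i|$ when both times are deep. So there is a first deep time $i_0$. By Lemma \ref{near}(b) and the fact that $Y$ is essential, $\iota$ has bounded variation on the initial segment $\sigma_{i_0+d}$ of $Y_{i_0+d}$. Hence $|\sigma_{i_0+d}| \leq c_0$ for a bounded $c_0$. We claim that
\begin{equation}\label{growth}
|\sigma_{i-d}| \leq (1-1/c_0)\,|\sigma_i| \qquad \mbox{for all deep } i \geq i_0+d.
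\end{equation}

Put $\eta = |\sigma_i|-|\sigma_{i-d}|$ and $u = b'b^{-1} \in G$. This element fixes $J$ except perhaps for its first $d$ edges. It takes the initial segment $b\sigma_{i-d}$ of $\sigma_i$ to the final segment $b'\sigma_{i-d}$, preserving orientation. Thus $u^mY_i(0) = Y_i(m\eta)$ whenever $0 < m\eta < |\sigma_i|$. For these $m$, the core $u^mZ_i$ meets the interior of $\sigma_i$. So the lines $u^m\ell$ differ from $\ell$, from $\ell'$, and from one another.

All times from $i_0+d$ to $i$ are deep for these lines. By (\ref{persist}), the projections of their marked points give $K$-tracks on $Y$ over this interval. By separation, these tracks stay more than $K'$ from one another and from the track $Y'(0)$, so their order does not change. They are interior to $\sigma_i$ at time $i$. Hence at time $i_0+d$ they are distinct interior vertices of $\sigma_{i_0+d}$. This gives $|\sigma_i|/\eta \leq c_0$, which is (\ref{growth}).

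Choose $M$ with $(1-1/c_0)^M \leq 1/2$. We may assume that $i = j-Md$ is deep, so $|\sigma_i| \leq |\sigma_j|/2$. Then $q$ lies on $Y_j$ between $b^MY'_i(0)$ and $Y'_j(0)$, or on $Y'_j$ between $b'^MY_i(0)$ and $Y_j(0)$. In the first case, $\Delta$ is bounded at $Y'_i(0)$ and $Y'_j(0)$ by Lemma \ref{near}(c), and $b^M$ changes $\iota$ by a bounded amount. So $\Delta(q)$ is bounded by (\ref{between}). In the second case the same argument bounds $\Delta'(q)$. \qed

\begin{Theorem}\label{embedded}
If the shift on $G$ is strongly free, then $\<a\>$ is hyperbolically embedded in $E$.
\end{Theorem}

\proof By Lemma \ref{ordinary} we may assume that $k \geq 1$ and $A \cap B \neq D$, so that $\rho$ is defined. By Lemma \ref{coordinate}, it suffices to show that
$$
h(\gamma) = h'(\rho(\gamma o_0))
$$
is a coordinate for $(E,a)$. Equivariance of $\rho$ gives (H1) and shows that $h = h'$ on $E'$.

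Given $s \in E$, join $o_0$ to $so_0$ by finitely many moves, each of which crosses an edge of some $X_v$ or transports a point of some $X_v^e$ across $e$. Translating by $\gamma$ joins $\gamma o_0$ to $\gamma so_0$ by the same number of moves. Every move changes $\rho$ by a bounded $\delta$-distance. Over $\ell$ this was noted when $\rho$ was defined, and elsewhere it follows from Lemma \ref{thin}. This proves (H2).

For $\gamma \in E'-\<a\>$, conditions (H3) and (H4) follow from the same conditions for $h'$, with $\rho(qo_0)$ in place of $q$. For $\gamma \notin E'$, write $\gamma = ga^i$ with $g \in G-P$. Then $\gamma\<a\>o_0 \subseteq \{go_j : j \in \Z\}$, so (H3) follows from Lemma \ref{near}. Lemma \ref{behrstock} bounds $|h(q)-h(g)|$ or $|h(g^{-1}q)-h(g^{-1})|$. Together with (H1) and (H3), this gives (H4). \qed

Theorem A now follows. If the shift on $G$ is strongly free, then $\mathcal{P}_n(w)$ is combinatorially aspherical for large $n$ by Theorem \ref{embedded} and Proposition \ref{filling}. It is orientable for $n > 2k$, so the action of $C_n$ is free by Bogley's theorem.

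\section{Proofs of Theorems B and C}

It remains to turn a relation (\ref{BS}) into fixed points in the groups $G_n(w)$. Replacing $g$ by $g^{\gcd(\mu,\nu)}$, we always take $\mu$ and $\nu$ to be coprime. Every power of $g$ then satisfies the same relation.

\begin{Lemma}\label{fixed}
Suppose that $g$ satisfies (\ref{BS}) and survives in $G_m(w)$. If $4dm$ divides $n$, then the action of $C_n$ on $G_n(w)$ is not free.
\end{Lemma}

\proof There are equivariant surjections $G_n(w) \ra G_{2dm}(w) \ra G_m(w)$, so $g$ survives in all three groups. We show that $\theta^{2dm}$ has a nonidentity fixed point in $G_n(w)$. Iterating (\ref{BS}) gives
$$
\theta^{di}(g^{\mu^i}) = g^{\nu^i} \qquad (i \geq 1).
$$
If $|\mu| = |\nu| = 1$, then $g$ itself is fixed.

Otherwise, taking $i = n/d$ shows that $g$ has finite order in $G_n(w)$. Let $p$ be a prime dividing its order in $G_{2dm}(w)$. Taking $i = 2m$ in that group gives $\mu^{2m} \equiv \nu^{2m}$ modulo $p$, and this residue is nonzero by coprimality. Hence $\theta^{2dm}$ fixes pointwise the subgroup of order $p$ in $\<g\> \leq G_n(w)$. \qed

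\paragraph{Theorem C:} Theorem \ref{embedded} shows that (a) implies (b), Proposition \ref{filling} shows that (b) implies (c), and Bogley's theorem shows that (c) implies (d). Assume (d). An element $g$ as in (\ref{BS}) would survive in some $G_m(w)$, and Lemma \ref{fixed} would give nonfree actions for arbitrarily large $n$. So (d) implies (a).

\medskip
For Theorem B, finite $p$-groups take the place of the separation hypothesis.

\begin{Lemma}\label{survive}
Suppose that $k \geq 1$ and that $x_0$ or $x_k$ has nonzero exponent sum in $w$. Then every element $g$ of infinite order satisfying (\ref{BS}) survives in some $G_m(w)$.
\end{Lemma}

\proof Reversing subscripts if necessary, assume that $x_k$ has nonzero exponent sum.

First we show that a nonzero power of $g$ lies in $A$. Use the Bass--Serre tree of the HNN extension of $H$. If $g$ had an axis, then $a^d$ would preserve it by (\ref{BS}), so it would be the axis of $a$. But no element of $G$ translates that line. So $g$ fixes a vertex $v$. The iterated relation shows that $g^{(\mu\nu)^i}$ fixes $a^{di}v$ and $a^{-di}v$. For large $i$, the geodesic between these vertices contains the edge stabilized by $A$. It suffices to show that a power of $g$ survives, so we may assume $1 \neq g \in A$.

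Choose a prime $p$ that divides neither $\mu\nu$ nor the exponent sum of $x_k$. Free groups are residually finite $p$-groups, so $A$ has a verbal subgroup of $p$-power index that omits $g$. Let $Q$ be the quotient, and denote images in $Q$ by bars. The equation
$$
w(\bar{x}_0,\ldots,\bar{x}_{k-1},y) = 1
$$
has a solution $y \in Q$. This follows by induction on the nilpotency class, since multiplying $y$ by a central element $z$ multiplies the left side by a fixed power of $z$ with exponent prime to $p$.

As $Q$ is relatively free, it has an endomorphism $\phi$ with $\phi(\bar{x}_i) = \bar{x}_{i+1}$ for $i < k-1$ and $\phi(\bar{x}_{k-1}) = y$. The subgroup $G^+ = \<x_i : i \geq 0\>$ of $G$ is the amalgam of the groups $\theta^i(H)$, $i \geq 0$, so its defining relators are the $\theta^i(w)$ with $i \geq 0$. Thus $x_i \mapsto \phi^i(\bar{x}_0)$ defines a homomorphism $G^+ \ra Q$ that intertwines $\theta$ and $\phi$. We obtain $\phi^d(\bar{g}^\mu) = \bar{g}^\nu$, so $\phi^d$ restricts to an automorphism of $\<\bar{g}\> \neq 1$.

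Since $Q$ is finite, there is a positive multiple $m$ of $d$ with $\phi^{2m} = \phi^m$. The sequence $\phi^{m+i}(\bar{x}_0)$, $i \geq 0$, has period $m$ and satisfies all the relators. It defines a homomorphism $G_m(w) \ra Q$ that takes $g$ to $\phi^m(\bar{g}) \neq 1$. \qed

\paragraph{Theorem B:} If the shift on $G$ is strongly free, then by Theorem A all three statements hold for every large $n$, and any large $n_0$ will do. Otherwise there is a relation (\ref{BS}), and $k \geq 1$ by Lemma \ref{ordinary} and Theorem C. Take $m$ from Lemma \ref{survive}, and let $n_0 > 2k$ be a multiple of $4dm$. For every positive multiple $n$ of $n_0$, the action of $C_n$ is not free by Lemma \ref{fixed}. By Bogley's theorem, $\mathcal{P}_n(w)$ is not combinatorially aspherical. All three statements are false in this case, and Theorem B is proved.

\end{document}
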